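\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\WM}{\mathrm{WM}}
\newcommand{\Erg}{\mathrm{Erg}}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}

\title{Linear codes and self-joinings of automorphisms disjoint from weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every ergodic automorphism of positive local rank, and every ergodic subshift of complexity $O(n^{7/6})$, is a factor of an ergodic self-joining of an automorphism disjoint from all weakly mixing systems. That automorphism is built over an arbitrary aperiodic base and inherits all the disjointness properties of the base. The proof uses the polynomial method to approximate names by linear codes of vanishing rate.
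\end{abstract}

\section*{Introduction}

By an automorphism we mean an invertible measure-preserving map of a standard Borel probability space. Two automorphisms are {\em disjoint} \cite{Fu}, written $T\perp S$, if product measure is their only joining. For a class $\cf$ we write $\cf^\perp$ for the automorphisms disjoint from every member of $\cf$. An element of $\cf^\perp$ is a {\em multiplier} of $\cf^\perp$ if its ergodic joinings with elements of $\cf^\perp$ stay in $\cf^\perp$. The weakly mixing and the ergodic automorphisms form the classes $\WM$ and $\Erg$.

Ergodic distal systems belong to $\WM^\perp$ \cite{Fu}, and Glasner and Weiss \cite{GW} found non-distal members of this class. These are Rokhlin cocycle extensions $T_{\va,\mathcal S}(x,y)=(Tx,S_{\va(x)}y)$ of rotations. Glasner \cite{Gl} asked whether $\WM^\perp$ is closed under ergodic joinings. Lema\'nczyk and Parreau \cite{LP} showed that it is not: one of its members has an ergodic self-joining with a weakly mixing factor. In their example the skew product $T_\va$ has uncountably many $L^\infty$-eigenvalues. When $\va$ is ergodic and there are only countably many, the multiplier property lifts from $T$ to $T_{\va,\mathcal S}$. This was proved for rotations by Danilenko and Lema\'nczyk \cite{DL}, and in general by Austin and Lema\'nczyk \cite{AL}.

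These results do not tell us how far the failure extends. Which automorphisms, given in advance, can be recovered from a joining of members of $\WM^\perp$? They must have zero entropy. But can a mixing rank one map be recovered, or a mixing flow on a surface? Even the existence of two disjoint weakly mixing systems of zero entropy, one a factor of a self-joining of the other, was recently posed as a question by Kousek \cite{Ko}.

In this paper we show that the failure reaches these classical examples. Consider two conditions on an ergodic automorphism $R$ of $(Z,\mathcal D,\rho)$.
\begin{itemize}
\item[(A)] There are $\beta>0$, integers $h_n\to\infty$ and sets $U_n$ with $\rho(U_n)\ge\beta$, such that $U_n$ is a disjoint union of $O(h_n^{1/6})$ Rokhlin towers of height $h_n$. For every $D\in\mathcal D$, the set $D\cap U_n$ differs from a union of their levels by a set whose measure tends to $0$.
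\item[(B)] $R$ is isomorphic to an invariant measure on a subshift whose number $p(n)$ of words of length $n$ satisfies $\liminf p(n)/n^{7/6}<\infty$.
\end{itemize}
With a single tower, (A) is the definition of positive local rank (see \cite{Fe}). So it holds for all automorphisms of finite rank, including Chacon's map, Ornstein's mixing maps \cite{Or} and ergodic interval exchanges. It also holds for the ergodic time-$t$ maps of special flows over minimal interval exchanges with logarithmic singularities, such as the mixing flows of \cite{SK}. Our main result is the following (see Theorem~\ref{main} below):

\medskip
{\em Assume that $R$ is ergodic and satisfies {\rm(A)} or {\rm(B)}, and that $T$ is any aperiodic automorphism. Then $T$ has an extension $\ov T$ which is disjoint from everything that is disjoint from $T$, and such that $\ov T\times R$ is isomorphic to a self-joining of $\ov T$.}
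\medskip

Choosing $T$ suitably, we can put $\ov T$ in $\WM^\perp$ or in $\Erg^\perp$. We can also make it weakly mixing, of zero entropy and disjoint from $R$, which answers Questions 1.6 and 3.9--3.12 of \cite{Ko}. We do not settle whether every automorphism of zero entropy can play the r\^ole of $R$.

The two copies of $\ov T$ are the key and the ciphertext of a one-time pad whose message is a name of $R$. With a Bernoulli key this idea is classical (compare \cite{ST}). Joinings of this general shape were proposed in \cite[\S2.3]{Ko}. The difficulty is that our key must have zero entropy, so we draw it from a linear code of vanishing rate which nearly contains the names of $R$. A rank one map has about $N$ names of length $N$, so counting does not provide such a code. However, these names are the rows of a Hankel matrix, and a small change of entries makes the rank of such a matrix small. This brings us into contact with the theory of matrix rigidity \cite{AW,DE,DuL}.

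The extensions we construct are confined, in the sense recalled in Section~\ref{confined}. G\'orska, Lema\'nczyk and de la Rue \cite{GLR} proved that $\Erg^\perp$ consists exactly of the systems which are confined over their invariant $\sigma$-algebra. In the Appendix we show that the analogous description of $\WM^\perp$, over the Kronecker factor, is false.

\section{Confined extensions}\label{confined}

Assume that $\ov T$, acting on $(\ov X,\ov\mu)$, is an extension of $T$, acting on $(X,\mu)$. Following Benzoni and de la Rue \cite{BR}, the extension is {\em confined} if $\ov\mu\ot\ov\mu$ is the only self-joining of $\ov T$ that projects onto $\mu\ot\mu$. We recall why this lifts disjointness.

\begin{Lemma}[\cite{BR}]\label{lift}
If $\ov T\to T$ is confined and $T\perp S$, then $\ov T\perp S$.
\end{Lemma}

\begin{proof}
Let $S$ act on $(Y,\nu)$ and let $\int\kappa_y\ot\delta_y\,d\nu(y)$ be a joining of $\ov T$ and $S$. Since $T\perp S$, almost every $\kappa_y$ projects onto $\mu$. Hence the self-joining $\int\kappa_y\ot\kappa_y\,d\nu(y)$ projects onto $\mu\ot\mu$, and so equals $\ov\mu\ot\ov\mu$. Evaluating it on $A\times A$ shows that $y\mapsto\kappa_y(A)$ has variance zero for every $A$.
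\end{proof}

Ergodicity is disjointness from identities, and weak mixing is disjointness from systems with discrete spectrum. For an ergodic system, zero entropy is disjointness from Bernoulli shifts. So a confined extension of an ergodic system is ergodic, and it inherits weak mixing and zero entropy.

\section{Subwords of a single word}

From now on $\F=\{0,1,2\}$ is the field with three elements. We write $d(v,C)$ for the Hamming distance from $v\in\F^N$ to a set $C\subset\F^N$.

The next lemma uses the degree-splitting argument of Croot, Lev and Pach \cite{CLP}, which was applied to matrix rigidity by Dvir and Edelman \cite{DE}; see also \cite{AW}. Dvir and Liu \cite{DuL} proved that Toeplitz matrices are not rigid. We can afford many more changed entries than they allow, but we need a power saving in the rank, so we give a direct proof.

\begin{Lemma}\label{hankel}
Fix $K,\vep>0$. The following holds for all large $N$. If $u$ is a word over $\F$ of length at most $KN^{7/6}$, and $v$ is a random subword of $u$ of length $N$ with any distribution, then there is a linear subspace $C\subset\F^N$ with
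$$\dim C+\mathbb E\,d(v,C)\le\vep N.$$
\end{Lemma}

\begin{proof}
Pad $u$ with zeros and cover it by $k\le KN^{1/6}+1$ overlapping words $u_1,\dots,u_k$ of length $2N$. Then $v(n)=u_l(i+n)$ for $0\le n<N$, where $l$ and $i\in[0,N)$ are random. Choose $t$ with $2N\le2^t<4N$, and identify $[0,2^t)$ with $\{0,1\}^t\subset\F^t$ by binary digits.

Fix integers $a,b\in[0,N)$, to be chosen later. Define $U_l:\F^t\to\F$ by
$$U_l(s)=u_l\Big(\sum_{m<t}s_m2^m-a-b\Big),$$
with the value $0$ when the argument is out of range. If $\xi$ and $\zeta$ are the digit vectors of $i+a$ and $n+b$, then $u_l(i+n)=U_l(\xi+\zeta)$.

Give the elements of $\F$ the weights $w(1)=0$, $w(0)=1$, $w(2)=2$. The polynomials
$$q_0(s)=1,\qquad q_1(s)=s-1,\qquad q_2(s)=s(s-1)$$
form a basis of the functions on $\F$, and $q_e(s)=0$ whenever $e>w(s)$. Expand $U_l$ in the products $\prod_mq_{e_m}(s_m)$, and let $P_l$ be the sum of the terms with $\sum_me_m\le0.755\,t$. Then $\deg P_l\le0.755\,t$, and
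\begin{equation}\label{agree}
P_l(s)=U_l(s)\quad\mbox{whenever}\quad\sum_mw(s_m)\le0.755\,t.
\end{equation}

On $\{0,1\}^t\times\{0,1\}^t$, write $P_l(\xi+\zeta)$ as a multilinear polynomial. Each of its monomials $\xi^A\zeta^B$ has $|B|\le0.495\,t$ or $|A|\le0.26\,t$. Hence, for every $l$ and $\xi$, the function $\zeta\mapsto P_l(\xi+\zeta)$ lies in the span of two families:
\begin{itemize}
\item the monomials $\zeta^B$ with $|B|\le0.495\,t$, of which there are $o(2^t)$;
\item the coefficients of $\xi^A$ in $P_1(\xi+\zeta),\dots,P_k(\xi+\zeta)$ with $|A|\le0.26\,t$. There are at most $k\,2^{0.83t}$ of these, as the binary entropy of $0.26$ is less than $0.83$.
\end{itemize}
Restricting these functions to $\zeta=n+b$, $0\le n<N$, we obtain a subspace $C\subset\F^N$. Since $1/6+0.83<1$, its dimension is $o(N)$.

It remains to choose $a$ and $b$. If $\xi,\zeta$ are independent and uniform in $\{0,1\}^t$, the variables $w(\xi_m+\zeta_m)$ are independent, identically distributed and have mean $3/4$. So the condition in (\ref{agree}) fails for $s=\xi+\zeta$ with probability $o(1)$. Now let $a,b$ be independent and uniform in $[0,N)$. For fixed $i$ and $n$, the pair $(i+a,n+b)$ is uniform on a set containing at least $1/16$ of all pairs of digit vectors, so the failure probability is still $o(1)$, uniformly in $i$ and $n$. Averaging over $l$, $i$ and $n$, we find $a,b$ for which $\mathbb E\,d(v,C)=o(N)$. None of these estimates depends on $u$ or on the law of $v$.
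\end{proof}

\section{Linearly compressible automorphisms}

Assume that $R$ is an automorphism of $(Z,\mathcal D,\rho)$ and that $f:Z\to\F$ is measurable. Let $f^N(z)=(f(R^nz))_{0\le n<N}$ be the $N$-name of $z$, and put
$$r_N(f)=\min_C\Big(\dim C+\int d(f^N(z),C)\,d\rho(z)\Big),$$
where $C$ runs over the linear subspaces of $\F^N$. Taking direct sums shows that $r_N(f)$ is subadditive in $N$, so we may define
$$r(f)=\lim_{N\to\infty}r_N(f)/N=\inf_Nr_N(f)/N.$$
By adding subspaces, and by taking $C=\{0\}$, we obtain
\begin{equation}\label{seminorm}
r(f+g)\le r(f)+r(g),\qquad r(f)\le\rho(f\ne0).
\end{equation}
In particular $|r(f)-r(g)|\le\rho(f\ne g)$.

\begin{Def}
$R$ is {\em linearly compressible} if $r(f)=0$ for every $f:Z\to\F$.
\end{Def}

\begin{Prop}\label{LC}
An ergodic automorphism satisfying {\rm(A)} or {\rm(B)} is linearly compressible.
\end{Prop}

\begin{proof}
Assume (A) and fix $f$. We first show that
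\begin{equation}\label{tower}
r(f1_{U_n})\to0.
\end{equation}
There are functions $g_n$, constant on the levels of $U_n$ and zero outside $U_n$, with $\rho(g_n\ne f1_{U_n})\to0$. Fix $\vep>0$ and put $N=\lfloor\vep h_n\rfloor$. Let $u$ be the concatenation of the word $0^N$ and the words that $g_n$ spells along the towers. Its length is $O(h_n^{7/6})=O(N^{7/6})$. If $z,Rz,\dots,R^{N-1}z$ avoid the bottom and top levels of all the towers, then $g_n^N(z)$ is a subword of $u$. The remaining $z$ have measure at most $2N/h_n\le2\vep$. By Lemma~\ref{hankel}, $\limsup r(g_n)\le2\vep$, which gives (\ref{tower}).

Since $\rho(U_n\triangle RU_n)\to0$, the mean ergodic theorem gives
$$\rho(D\cap U_n)-\rho(D)\rho(U_n)\to0\qquad\mbox{for every }D\in\mathcal D.$$
Let $c\le1$ be the least constant such that $r(g)\le c\,\rho(g\ne0)$ for all $g$. By (\ref{seminorm}) and (\ref{tower}),
$$r(f)\le\limsup_n\big(r(f1_{U_n})+c\,\rho(\{f\ne0\}\setminus U_n)\big)\le c(1-\beta)\rho(f\ne0).$$
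As $f$ is arbitrary, $c\le c(1-\beta)$, and so $c=0$.

Now assume (B). We may replace the subshift by the support of the measure. If $p(n)\le Kn^{7/6}$, then some $m\in[\lfloor n/2\rfloor,n)$ satisfies $p(m+1)-p(m)\le2Kn^{1/6}$. Consider the Rauzy graph, whose vertices are the words of length $m$ and whose edges are the words of length $m+1$. It is connected by ergodicity, and all in-degrees and out-degrees are positive. Hence
$$\Delta:=\sum_{\rm vertices}(\deg^{\rm out}-\deg^{\rm in})^+\le p(m+1)-p(m).$$
Add $\Delta$ edges to balance the degrees, take an Euler circuit, and remove the added edges again. This splits the edges into at most $\Delta+1$ paths. A path with $\ell$ edges spells a word of length $\ell+m$. Concatenating these, we get a word of length at most $p(m+1)+(\Delta+1)m=O(m^{7/6})$ which contains every word of length $m+1$ of the subshift.

If $f$ depends only on the coordinates in $[-s,s]$, then all its $(m+1-2s)$-names are subwords of the image of this word under a sliding block map. So $r(f)=0$ by Lemma~\ref{hankel}. Such functions are dense in measure, and the result follows from (\ref{seminorm}).
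\end{proof}

We next verify (A) for the flows mentioned in the Introduction.

\begin{Prop}
Let $(R_t)$ be the special flow over a minimal interval exchange $E$, with Lebesgue measure, under a roof $\psi\ge c>0$. Assume that $\psi$ is $C^1$ outside a finite set $\Sigma$ and that $|\psi'|=O({\rm dist}(\cdot,\Sigma)^{-1-\gamma})$ for some $0<\gamma<1/6$. Then $R_t$ satisfies {\rm(A)} for every $t>0$.
\end{Prop}

\begin{proof}
Inducing on a short interval divides the base, up to a finite set, into at most $k$ towers of open intervals which avoid $\Sigma$ and the discontinuities of $E$. Here $k$ does not depend on the interval, and the heights tend to infinity as the interval shrinks. One of the towers, with base $J$ and height $H$, has $H|J|\ge1/k$. Let $J'$ be the middle half of $J$. The sets $E^iJ'$, $0\le i<H$, are disjoint and lie at distance at least $1/(4kH)$ from $\Sigma$, so
$$\int_{J'}\sum_{i<H}|\psi'\circ E^i|=O(H^\gamma).$$
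Fix $\kappa>0$ with $\gamma+2\kappa<1/6$ and put $\vep=t/\lceil H^\kappa\rceil$. Cut $J'$ into $O(H^\gamma/\vep)$ intervals $I$, on each of which all Birkhoff sums of $\psi$ of length at most $H$ oscillate by at most $\vep$.

The map $(x,s)\mapsto R_s(x,0)$ is injective on $J'\times[0,cH)$. So the images of the sets $I\times[l\vep,(l+1)\vep)$, $0\le l<t/\vep$, are the bases of $O(H^{\gamma+2\kappa})$ disjoint $R_t$-towers of height $\lfloor cH/t\rfloor$. Their total measure is bounded below. If a level contains a point at vertical distance more than $2\vep$ from both the floor and the roof, it lies over a single interval $E^iI$ and has diameter at most $|J|+4\vep$. The other levels have total measure $O(\vep)$. This gives the approximation required in (A).
\end{proof}

\section{Extensions by affine codes}

We now turn linear compressibility into a one-time pad. The key is drawn from cosets of nested linear codes. The cosets are chosen at random, in the spirit of Ornstein's random spacers \cite{Or}, and this is what makes the extension confined.

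\begin{Th}\label{pad}
Assume that $T$ is an aperiodic automorphism of $(X,\mu)$ and that $R$ is a linearly compressible automorphism of $(Z,\mathcal D,\rho)$. Then $T$ has a confined extension $\ov T$ such that $\ov T\times R$ is isomorphic to a self-joining of $\ov T$.
\end{Th}

The proof occupies the rest of this section. Put $\Omega=(\F^\N)^\Z$, a compact abelian group, and let $(\sigma\omega)(n)=\omega(n+1)$. We call $n\in\Z$ a {\em position}, and the entries of $\omega(n)\in\F^\N$ the {\em tracks}. The extension will be $\ov T=T\times\sigma$ with a suitable measure on $X\times\Omega$.

We fix two lists in advance. The first is a sequence $f_1,f_2,\ldots:Z\to\F$ in which the indicator of each set from a countable family generating $\mathcal D$ occurs infinitely often. The second is a sequence of test functions
$$\Psi_j(x,\omega,x',\omega')=\Phi_j(x,x')\,\chi_j(\omega)\,\chi_j'(\omega'),\qquad j\ge0.$$
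Here $\Phi_j$ is the indicator of a set from a countable dense family in the measure algebra of $\mu\ot\mu$, and $\chi_j,\chi'_j$ are characters of $\Omega$ depending only on the first $j+1$ tracks. We arrange that every triple of such an indicator and two characters of $\Omega$ occurs infinitely often.

\subsection*{Blocks and codes}

For any $L$, an aperiodic automorphism has a measurable set which almost every orbit visits with all gaps in $[L,2L]$: take a maximal set with return times at least $L$. Applying this to successive induced maps gives sets $X=B_0\supset B_1\supset\cdots$, where the integer $L_j$ used to pass from $B_j$ to $B_{j+1}$ will be chosen below.

The times $n$ with $T^nx\in B_j$ are the left endpoints of a partition of $\Z$ into intervals, the {\em $j$-blocks} of $x$. Each $(j+1)$-block consists of between $L_j$ and $2L_j$ $j$-blocks. So the lengths of $j$-blocks lie between
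$$h_j=L_0\cdots L_{j-1}\qquad\mbox{and}\qquad H_j=2^jh_j.$$
All $0$-blocks have the same {\em type}, and the type of a $(j+1)$-block is the sequence of types of its $j$-blocks. There are finitely many $j$-types. A type $\tau$ determines the length $|\tau|$ of the block.

For every $j$-type $\tau$ we will construct a linear subspace $C_\tau\subset(\F^j)^{|\tau|}$, a coset $A_\tau=a_\tau+C_\tau$, and a measurable map $e_\tau:Z\to C_\tau$. For $j=0$ these are trivial. Given them, we add a free track by putting
$$C_\tau^+=C_\tau\times\F^{|\tau|},\qquad A_\tau^+=A_\tau\times\F^{|\tau|},\qquad e_\tau^+=(e_\tau,f_{j+1}^{|\tau|}).$$
Let $\Omega_x^j$ be the set of $\omega\in\Omega$ whose first $j$ tracks, on each $j$-block of $x$, form a word of $A_\tau$, where $\tau$ is the type of the block. It is a coset of the closed subgroup $G_x^j$ defined in the same way from the $C_\tau$. Let $m_x^j$ be the $G_x^j$-invariant probability measure on $\Omega_x^j$. Under $m_x^j$, the words on the first $j+1$ tracks of the $j$-blocks are independent and uniform in the sets $A_\tau^+$. Finally, put
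$$\Psi_j^*(x,x')=\Phi_j(x,x')\int\chi_j\,dm_x^j\int\chi'_j\,dm^j_{x'}.$$

\begin{Lemma}\label{step}
Assume that the construction has been carried out for $j$-types, and put $\vep=2^{-j}$. Then $L_j$ and the data $C_\theta,a_\theta,e_\theta$ for $(j+1)$-types can be chosen so that the following hold. In {\rm(i)} and {\rm(ii)} we write $\theta=(\tau_1,\dots,\tau_m)$, and $p_i=|\tau_1|+\dots+|\tau_{i-1}|$.
\begin{itemize}
\item[\rm(i)] $C_\theta\subset\prod_iC^+_{\tau_i}$ and $a_\theta\in\prod_iA^+_{\tau_i}$.
\item[\rm(ii)] The word $e_\theta(z)$ differs from the concatenation of the words $e^+_{\tau_i}(R^{p_i}z)$ in at most $\vep|\theta|$ positions, on average over $z$.
\item[\rm(iii)] Let $I=I(x,x')$ be the intersection of the $(j+1)$-blocks of $x$ and $x'$ that contain $0$. For $(x,x')$ outside a set of $\mu\ot\mu$-measure at most $\vep$, and for all $\omega\in\Omega_x^{j+1}$, $\omega'\in\Omega_{x'}^{j+1}$,
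$$\Big|\sum_{n\in I}\big(\Psi_j(T^nx,\sigma^n\omega,T^nx',\sigma^n\omega')-\Psi_j^*(T^nx,T^nx')\big)\Big|\le\vep|I|.$$
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\chi_j,\chi_j'$ depend only on the positions in $[-b,b]$, and put
$$s=H_j+2b,\qquad\delta=2^{-j-4}\vep,\qquad\eta=\frac{\vep^2\delta}{1024\,s^2\log3}.$$
These numbers do not depend on $L_j$, which will be taken large.

{\em The codes.} Choose a basis of $C_\tau^+$ for every $j$-type $\tau$, and let $g_{\tau,l}:Z\to\F$ be the coordinates of $e_\tau^+$ in this basis. Let $q$ be the total number of these functions, and take $\eta'>0$ with $q\eta'\le\eta$ and $H_jq\eta'\le\vep$. Since $r(g_{\tau,l})=0$, for every large $N$ there are subspaces $D_{\tau,l}\subset\F^N$ and measurable maps $v_{\tau,l}:Z\to D_{\tau,l}$ with
$$\dim D_{\tau,l}+\int d\big(g_{\tau,l}^N(z),v_{\tau,l}(z)\big)\,d\rho(z)\le\eta'N.$$
If $L_j$ is large, this applies to $N=|\theta|$ for every $(j+1)$-type $\theta$.

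Define a linear map $\Lambda:\prod_{\tau,l}D_{\tau,l}\to\prod_iC_{\tau_i}^+$ as follows: the $i$th component of $\Lambda((u_{\tau,l}))$ is the vector with coordinates $(u_{\tau_i,l}(p_i))_l$. Let $C_\theta$ be the image of $\Lambda$, and put $e_\theta(z)=\Lambda((v_{\tau,l}(z)))$. Then
\begin{equation}\label{dim}
\dim C_\theta\le\eta H_{j+1}.
\end{equation}
The $i$th component of $e_\theta(z)$ equals $e^+_{\tau_i}(R^{p_i}z)$ unless some $v_{\tau_i,l}(z)$ differs from $g^N_{\tau_i,l}(z)$ at $p_i$. On average this happens for at most $q\eta'N$ values of $i$, each accounting for at most $H_j$ positions. This proves (ii).

{\em The cosets.} Choose the $a_\theta$ independently, with $a_\theta$ uniform in $\prod_iA^+_{\tau_i}$. Then (i) holds. We call the $j$-block components of the $a_\theta$ the {\em random symbols}; they are mutually independent.

Let $p,p'$ be the left endpoints of the $(j+1)$-blocks of $x,x'$ containing $0$. Call $(x,x')$ {\em regular} if $|p-p'|>s$ and $|I|\ge\delta H_{j+1}$. Under $\mu\ot\mu$ the endpoints are independent, and each takes any given value with probability at most $\mu(B_{j+1})\le1/h_{j+1}$. Also $|I|\ge\min(|p|,|p'|)+1$. So the irregular pairs have measure at most
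$$\frac{2s+1}{h_{j+1}}+\frac{2\delta H_{j+1}}{h_{j+1}}=\frac{2s+1}{h_{j+1}}+\frac\vep4\le\frac\vep2$$
when $L_j$ is large.

Fix a regular pair, whose two blocks have types $\theta,\theta'$. Fix also $c\in C_\theta$ and $c'\in C_{\theta'}$, and let $\omega,\omega'$ carry the words $a_\theta+c$ and $a_{\theta'}+c'$ on these blocks. Let $\Sigma$ be the part of the sum in (iii) over those $n$ with $[n-b,n+b]\subset I$. It is a function of the random symbols.

For each such $n$, the factors $\chi_j(\sigma^n\omega)$ and $\chi_j'(\sigma^n\omega')$ depend on disjoint sets of random symbols. This is clear if $\theta\ne\theta'$. If $\theta=\theta'$, it holds because $|p-p'|>H_j+2b$. Moreover $a_\theta+c$ is uniform in $\prod_iA^+_{\tau_i}$, which is the law of the corresponding word under $m_x^j$, and similarly for $x'$. Hence every term of $\Sigma$ has mean zero.

At most $2|I|$ random symbols enter $\Sigma$. Each affects at most $2s$ terms, so changing it changes $\Sigma$ by at most $4s$. McDiarmid's inequality \cite{McD} says that a real function of independent variables, with bounded differences $c_i$, deviates from its mean by more than $y$ with probability at most $2\exp(-2y^2/\sum c_i^2)$. Applied to the real and imaginary parts of $\Sigma$ with $y=\vep|I|/4$, it gives
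$$\mathbb P\big(|\Sigma|>\vep|I|/2\big)\le4\exp\Big(-\frac{\vep^2\delta H_{j+1}}{256\,s^2}\Big).$$
By (\ref{dim}) there are at most $3^{2\eta H_{j+1}}$ pairs $(c,c')$. So the probability that $|\Sigma|>\vep|I|/2$ for at least one of them is at most
$$4\exp\Big(-\frac{\vep^2\delta H_{j+1}}{512\,s^2}\Big).$$
For large $L_j$ this is at most $\vep/2$. Also for large $L_j$, the terms omitted from $\Sigma$ contribute at most $4b\le\vep\delta H_{j+1}/2\le\vep|I|/2$. By Fubini's theorem, for some choice of the $a_\theta$ the inequality in (iii) fails only on a set of regular pairs of measure at most $\vep/2$. This proves (iii).
\end{proof}

\subsection*{The extension and its self-joining}

\begin{proof}[Proof of Theorem~\ref{pad}]
Apply Lemma~\ref{step} for $j=0,1,2,\dots$. By (i), the compact sets $\Omega_x^j$ and $G_x^j$ decrease with $j$. So $\Omega_x=\bigcap_j\Omega_x^j$ is a coset of the group $G_x=\bigcap_jG_x^j$. Let $m_x$ be the $G_x$-invariant probability measure on it.

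By compactness, a character that is trivial on $G_x$ is trivial on some $G_x^j$. Comparing Fourier transforms, we see that $m_x^j\to m_x$ weakly. Thus $x\mapsto m_x$ is measurable and $m_{Tx}=\sigma_*m_x$. We let $\ov T=T\times\sigma$ act with the measure
$$\ov\mu=\int\delta_x\ot m_x\,d\mu(x).$$

{\em The extension is confined.} Let $\la$ be a self-joining of $\ov T$ projecting onto $\mu\ot\mu$. Intersecting the $(j+1)$-blocks of $x$ with those of $x'$ divides almost every orbit equivariantly into intervals of bounded length. Since $\la$ is invariant, replacing a function by its average over $I(x,x')$ does not change its integral. Also $\omega\in\Omega_x^{j+1}$ and $\omega'\in\Omega^{j+1}_{x'}$ almost surely. So (iii) gives
$$\Big|\int\Psi_j\,d\la-\int\Psi_j^*\,d(\mu\ot\mu)\Big|\le3\cdot2^{-j}.$$
Let $j\to\infty$ through the indices at which $\Psi_j$ equals a fixed test function $\Psi$. As $m_x^j\to m_x$, we obtain $\int\Psi\,d\la=\int\Psi\,d(\ov\mu\ot\ov\mu)$. The test functions determine a measure with projection $\mu\ot\mu$, so $\la=\ov\mu\ot\ov\mu$.

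{\em The self-joining.} Define $e_j(x,z)\in(\F^j)^\Z$ by writing the word $e_\tau(R^pz)$ on each $j$-block of $x$ with left endpoint $p$ and type $\tau$. Then $e_j(Tx,Rz)=\sigma e_j(x,z)$. Given the type of the $(j+1)$-block containing $0$, the place of $0$ in that block is uniformly distributed. Hence (ii) gives
$$(\mu\ot\rho)\big\{e_{j+1}(x,z)(0)\ne\big(e_j(x,z)(0),f_{j+1}(z)\big)\big\}\le2^{-j}.$$
By the Borel--Cantelli lemma, almost surely each entry of $e_j(x,z)$ is eventually constant. The limit $e(x,z)\in\Omega$ satisfies $e(Tx,Rz)=\sigma e(x,z)$, and it belongs to $G_x$ by (i).

The $i$th track of $e(x,z)(0)$ equals $f_i(z)$ outside a set of measure at most $\sum_{j\ge i-1}2^{-j}=2^{2-i}$. Each of our generating indicators occurs as $f_i$ for infinitely many $i$. Therefore $z$ is almost surely a measurable function of $e(x,z)$.

Now consider the map
$$(x,\omega,z)\longmapsto\big((x,\omega),\,(x,\omega+e(x,z))\big).$$
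It intertwines $\ov T\times R$ with $\ov T\times\ov T$. Since $m_x$ is $G_x$-invariant, it sends $\ov\mu\ot\rho$ to a self-joining of $\ov T$. The image point determines $e(x,z)$, and hence $z$, so the map is an isomorphism onto this self-joining.
\end{proof}

\section{Self-joinings with a prescribed factor}

We can now assemble the main result.

\begin{Th}\label{main}
Assume that $R$ is ergodic and satisfies {\rm(A)} or {\rm(B)}, and that $T$ is aperiodic. Then $T$ has a confined extension $\ov T$ such that $\ov T\times R$ is isomorphic to a self-joining of $\ov T$. In particular, for every class $\cf$, if $T\in\cf^\perp$ then $\ov T\in\cf^\perp$.
\end{Th}

\begin{proof}
Combine Proposition~\ref{LC}, Theorem~\ref{pad} and Lemma~\ref{lift}.
\end{proof}

\begin{Cor}\label{cor}
Assume that $R$ is ergodic and satisfies {\rm(A)} or {\rm(B)}.
\begin{itemize}
\item[\rm(a)] $R$ is a factor of an ergodic self-joining of an ergodic automorphism in $\WM^\perp$.
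\item[\rm(b)] $R$ is a factor of a self-joining of an automorphism in $\Erg^\perp$.
\item[\rm(c)] $R$ is a factor of an ergodic self-joining of a weakly mixing automorphism of zero entropy which is disjoint from $R$.
\end{itemize}
\end{Cor}

\begin{proof}
For (a), let $T$ be an irrational rotation. For (b), let $T(x,y)=(x,x+y)$ on the two-torus, which is aperiodic and belongs to $\Erg^\perp$ (see \cite{GLR}). For (c), let $T$ be weakly mixing, of zero entropy and disjoint from $R$; a generic automorphism has these properties \cite{dJ}. In each case $\ov T$ inherits what is needed, by Lemma~\ref{lift} and the comment after it.

In (a) and (c) both $\ov T$ and $R$ are ergodic. So almost every ergodic component of the self-joining in Theorem~\ref{main} is again a self-joining of $\ov T$, and has $R$ as a factor.
\end{proof}

By (b), if $\cf$ is a class of ergodic automorphisms and $\cf^\perp$ is closed under joinings, then every member of $\cf$ is disjoint from every ergodic system satisfying (A) or (B). Taking $R$ weakly mixing in Theorem~\ref{main}, we also see that every aperiodic ergodic $T\in\WM^\perp$ has an extension which lifts all its disjointness properties but is not a multiplier of $\WM^\perp$. By \cite{DL} this extension can be written as $T_{\va,\mathcal S}$, so it stands in contrast with the lifting theorem of \cite{AL}.

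\begin{Remark}
The exponent $7/6$ has not been optimized, but Lemma~\ref{hankel} does not reach horocycle flows or general systems of zero entropy. We do not know whether every automorphism of zero entropy is linearly compressible. If so, Theorem~\ref{pad} would show that the factors of joinings of members of $\WM^\perp$, or of $\Erg^\perp$, are exactly the automorphisms of zero entropy.
\end{Remark}

\appendix

\section{Appendix: A member of $\WM^\perp$ which is not confined over its Kronecker factor}

By Lemma~\ref{lift}, confined extensions of rotations belong to $\WM^\perp$. We show that they do not exhaust the ergodic members of this class.

Let $S$ be a weakly mixing automorphism of a non-atomic space $(Y,\nu)$ with two-fold minimal self-joinings, for instance Chacon's map \cite{JRS}. This means that every self-joining of $S$ is a convex combination of $\nu\ot\nu$ and the graph joinings of the powers $S^j$. Let
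$$F_t(x,y)=(\{x+t\},S^{\lfloor x+t\rfloor}y)$$
be the suspension flow on $[0,1)\times Y$, and fix an irrational $\alpha$. Then $F_\alpha$ is a Rokhlin cocycle extension of the rotation $T$ by $\alpha$. As $S$ is weakly mixing, the eigenvalues of the flow are the integers, so $F_\alpha$ is ergodic and $T$ is its Kronecker factor.

\begin{Prop}
$F_\alpha$ belongs to $\WM^\perp$, but the extension $F_\alpha\to T$ is not confined.
\end{Prop}

\begin{proof}
Average the graph joinings of $F_t$ over $t\in[0,1)$. In the resulting self-joining of $F_\alpha$ the circle coordinates are independent, but $y'\in\{y,Sy\}$ almost surely. So the extension is not confined.

Now take a joining of $F_\alpha$ with a weakly mixing automorphism $R$ of $(Z,\rho)$. Since $T\perp R$, the coordinates $x$ and $z$ are independent. Let $m_{x,z}$ be the conditional law of $y$ given $(x,z)$, and extend it to $x\in\R$ by $m_{x+1,z}=S^{-1}_*m_{x,z}$. Invariance of the joining says that $m_{x+\alpha,Rz}=m_{x,z}$.

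So $m$ is defined on the quotient $V$ of $\R\times Z$ by $(x,z)\mapsto(x+\alpha,Rz)$. This space carries the flow $G_t(x,z)=(x+t,z)$ and a natural invariant probability measure $dv$. The map $G_1$ is ergodic because $T\times R$ is. Moreover
\begin{equation}\label{equiv}
m_{G_1v}=S_*^{-1}m_v,\qquad\int m_v\,dv=\nu.
\end{equation}
For any family satisfying (\ref{equiv}), the measures
$$\la_t=\int m_v\ot m_{G_tv}\,dv$$
are self-joinings of $S$ and depend weakly continuously on $t$. Each is determined by the masses $p_j(t)$ that it gives to the graphs of the $S^j$.

If the $m_v$ are non-atomic, then all $p_j(0)$ vanish, so $\la_0=\nu\ot\nu$. Then $m_v=\nu$ almost everywhere, and our joining is the product.

Otherwise, by ergodicity, the atoms of maximal mass of $m_v$ form a set $A_v$ of constant finite size $k\ge1$, and $A_{G_1v}=S^{-1}A_v$. Replace $m_v$ by the uniform measure on $A_v$. Then (\ref{equiv}) still holds, because the new barycentre is invariant and absolutely continuous with respect to $\nu$. Now
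$$k^2p_j(t)=\int|S^jA_v\cap A_{G_tv}|\,dv.$$
The integrand is $G_1$-invariant, so the integral is an integer. Since $\sum_jp_j(t)\le1$, the path $t\mapsto\la_t$ takes only countably many values, and by continuity it is constant. Therefore $p_j(0)=p_j(1)=p_{j+1}(0)$ for all $j$. This is impossible, since $p_0(0)=1/k$ and $\sum_jp_j(0)\le1$.
\end{proof}

\end{document}
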